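\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\begin{center}
{\bf Minimum Parsimony Distance after Random Reversals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Running head: Parsimony after Random Reversals}
\end{center}


\medskip

{\bf Abstract}: Random transpositions and riffle shuffles have been studied as tractable substitutes for a question from genome rearrangement: how far from the identity is a permutation of $n$ genes after $t$ random reversals? This paper treats reversals themselves. For signed permutations we find the limit law of the distance in the subcritical and critical regimes, proving a conjecture of Berestycki and Durrett. For unsigned permutations, where computing the distance is NP-hard, we find a new phase transition, which occurs before the giant component appears. There is an explicit constant $A=0.3887\ldots$ such that before time $\frac n2(1-A/\log_2 n)$ the error of the parsimony estimate is compound Poisson and at most logarithmic, while just after this time it has order $n/\log^3 n$. We compute the scaling function of the transition and the leading effect of forgetting the signs at all later linear times. The proofs use an entropy comparison with a more symmetric chain and an exchangeable pair of random matchings.

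\section{Introduction}

A chromosome with $n$ genes is described by a signed permutation, the signs recording the directions of the genes. A reversal turns a stretch of the chromosome around, changing the order and the signs of the genes in it. Let $\pi_t$ be the result of applying $t$ independent reversals to the identity, each chosen uniformly from the $\binom{n+1}{2}$ possibilities. The parsimony method estimates $t$ by $D_t$, the least number of reversals which can produce $\pi_t$. Often the directions of the genes are not observed. One then uses $D^u_t$, the least number of reversals which can produce the underlying unsigned permutation. Thus $D^u_t\le D_t\le t$. The signed distance is given by a formula of Hannenhalli and Pevzner \cite{HP}, whereas computing the unsigned distance is NP-hard \cite{Ca}.

Bourque and Pevzner \cite{BP} examined the reliability of parsimony by simulation. Finding the law of the distance after a given number of reversals is the problem with which Fulman \cite{F} begins; he solves a version of it for riffle shuffles. Berestycki and Durrett \cite{BeDu} solved the version for random transpositions. Write $t=cn/2$. They showed that for $c<1$ the number of steps which split a cycle is asymptotically Poisson with mean
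\[ \kappa(c)=\tfrac12\left(-\log(1-c)-c\right), \]
that for $c=1$ it is asymptotically normal with mean and variance $\frac16\log n$, and that for $c>1$ the distance follows the component count of a random graph. They observed that the last result extends to a standard lower bound for the signed reversal distance. The first two results do not extend, and they conjectured \cite[Section 3.4]{BeDu} that for reversals the splits are thinned by a factor $\frac12$.

Later work gives first order results. The signed distance is $t-o(n)$ up to time $n/2$ \cite{JS}, the same holds for the double-cut-and-join model \cite{MJS}, and moves of limited range are studied in \cite{BeP}. For a uniformly random permutation, the lower bound just mentioned is usually exact in the signed case \cite{SLRM}, and the unsigned distance has mean $n-O(n/\log n)$ \cite{BaP}. We know of no earlier result on the law of $D^u_t$ at linear times. The unsigned case does matter: in the {\it Drosophila} data which motivate \cite{BeDu}, the signs are unknown and are chosen to minimize the distance.

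Our first result (Theorem \ref{signed}) proves the conjecture of Berestycki and Durrett, for the true distance. Let $Y_1,Y_2,Y_3$ be independent Poisson variables with means
\begin{equation}\label{means}
\frac{\kappa(c)}2,\qquad \frac{\kappa(c)}2,\qquad \frac{c(2-c)}{2(1-c)} .
\end{equation}
If $(1-c)n^{1/3}\to\infty$, then $t-D_t$ is within $o(1)$ of $Y_1+2Y_2$ in total variation. At $c=1$ it is asymptotically normal with mean $\frac14\log n$ and variance $\frac5{12}\log n$.

Our main result (Theorem \ref{unsigned}) shows that the unsigned distance behaves quite differently. Define
\[ I_s(b,y)=\frac1{\sqrt{2\pi}}\int_y^\infty x^{-s}e^{-b^2x/2}\,dx,\qquad
A=\sup_{y>0}\frac{I_{3/2}(1,y)^2}{I_{5/2}(1,y)}=0.3887\ldots \]
and, with $b_+=\max(b,0)$,
\begin{equation}\label{Fdef}
F(b)=\sup_{y>0}\left[\left(2b_++I_{3/2}(b,y)\right)^2-I_{5/2}(b,y)\right].
\end{equation}
If $c\le 1-a/\log_2n$ for a fixed $a>A$, then $t-D^u_t$ is within $o(1)$ of $Y_1+2Y_2+Y_3$ in total variation. If $c=1+b/\log_2 n$, then in probability
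\[ D_t-D^u_t=(F(b)+o(1))\frac{n}{(\log_2n)^3}, \]
and $F(b)>0$ exactly when $b>-A$. So the error of unsigned parsimony jumps from order $\log n$ to order $n/\log^3n$, at a time when the error of signed parsimony is only of order $\log\log n$. At the classical critical time $t=n/2$ the unsigned error is already asymptotic to $\frac{16}{3\pi^2}\,n/(\log_2n)^3$. Finally, for fixed $c>1$,
\[ D_t-D^u_t=(\theta(c)^2+o(1))\frac n{\log_2 n}, \]
where $\theta(c)$ is the survival probability of a Poisson($c$) branching process. This bias is far larger than the $\sqrt n$ fluctuations of $D_t$. We do not determine the fluctuations of $D^u_t$ beyond the threshold.

Here is the reason for the early transition. The signed distance is essentially $n$ minus the number of cycles in the breakpoint graph, and in the unsigned problem one may change signs in order to create cycles. Suppose that $k$ cycles of total size $m$ are given up. About $m^2/n$ genes have both ends on them, and each such gene supplies one free bit. We prove that a new cycle costs $(1+o(1))\log_2n$ bits. The trade is therefore profitable once $m^2/(n\log_2n)>k$, and this first happens when many cycles have size of order $\log^2n$.

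To make this rigorous we follow a principle proposed in \cite{F}: add symmetry to the problem, exploit it, and transfer the answer back. Our symmetric model is the double-cut-and-join chain \cite{YAF}, in which cut ends may be rejoined in either way. The laws of the paths of the two chains have relative entropy $t\log2$. We show that the laws of their endpoints have relative entropy only $n^{2/3+o(1)}$ or less. In the symmetric model the genes behave as a uniformly random matching. The cost of a cycle is then bounded in one direction by a first moment argument, and in the other by an exchangeable pair.

The paper is organized as follows. Section \ref{graph} introduces the breakpoint graph, disposes of hurdles, and shows that relative orientations are quickly forgotten. Section \ref{poisson} proves the Poisson approximations and the theorem on the signed distance. Section \ref{symm} treats the symmetric model. Section \ref{final} combines these results to analyze the unsigned distance.

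\section{The breakpoint graph, hurdles, and orientation}\label{graph}

This section reduces both distances to cycle counts and proves a decorrelation estimate. Throughout, $N=n+1$, $\ell=\log_2n$, and $t=cn/2$ is an integer, where $c=c(n)$ is bounded. We write whp for ``with probability tending to 1''. The symbols $O_P,o_P$ denote bounds in probability, and $\tO$ hides powers of $\log N$.

Attach a gene $0$ on the left and a gene $N$ on the right, and identify them, so that there are $N$ genes and $N$ {\it gaps} on a circle. The $2N$ ends of the genes are called {\it points}. They carry three perfect matchings. The matching $G$ pairs the two ends of each gene. The gray matching $R$ pairs points which face each other across a gap of the identity, and the black matching $B$ does the same for $\pi$. We identify gaps with black edges. A {\it breakpoint} is a black edge which is not also gray. Signed permutations correspond bijectively to matchings $B$ for which $B\cup G$ is connected.

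The word {\it cycle} will mean a cycle of the breakpoint graph $R\cup B$. Its size is its number of black edges, and $\cyc(\pi)$ is the number of cycles. For gaps $e,f$ on one cycle, put $\sigma(e,f)=1$ if the cycle crosses them in the same direction along the chromosome, and $\sigma(e,f)=-1$ otherwise. A reversal cuts two gaps $e,f$, joins their left points, and joins their right points. If $e,f$ lie on different cycles, these {\it merge}. If they lie on one cycle, it {\it splits} in two when $\sigma(e,f)=-1$. It remains one cycle when $\sigma(e,f)=1$, and we call such a step a {\it twist}.

Let $d$ be the signed reversal distance, and let $\pi^S$ be $\pi$ with the signs of the genes in $S\subseteq\{1,\dots,n\}$ changed. Clearly
\begin{equation}\label{minS}
D^u_t=\min_S d(\pi_t^S).
\end{equation}
Changing the sign of a gene, which we call {\it flipping} it, exchanges the black edges at its two ends. We write $g(S)=\cyc(\pi^S)-\cyc(\pi)$ for the gain from flipping $S$, and $v(S)$ for the number of cycles of $\pi$ containing an end of a gene in $S$.

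As in \cite{BeDu}, we couple the chain with a random graph. Label the gaps by $1,\dots,N$ in uniformly random order. At each step choose a uniform pair of labels and cut there. The two chosen labels stay in place, and the labels between them move with their gaps. Let $\Gamma_t$ be the multigraph on the labels formed by the first $t$ pairs. Its cycles will be called {\it circuits}.

\begin{lemma}\label{labels}
\begin{enumerate}
\item The order of the labels at time $t$ is uniform and independent of $\Gamma_t$.
\item Every cycle of $\pi_t$ lies in one component of $\Gamma_t$, and every tree component consists of one cycle.
\item The number of cycles exceeds the number of components by $O_P(\sqrt N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A fixed pair of labels acts bijectively on the orders, which gives (1). Part (2) follows by induction on $t$. Part (3) is the argument of \cite[Theorem 3]{BeDu}. At most $\sqrt N$ cycles have size above $\sqrt N$. Trace a smaller cycle backwards through merges and twists, stopping at splits. If no split is met, the cycle is a whole component. Otherwise one finds a piece of size at most $\sqrt N$ produced by a split, and different cycles give different pieces. A step produces such a piece with probability $O(N^{-1/2})$.
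\end{proof}

We use the theorem of \cite{HP} in the formulation of \cite{BMS}, whose ``components'' we call frames. A {\it frame} is a stretch of $0\,\pi\,N$ which runs from $i$ to $i+j$ or from $-(i+j)$ to $-i$ (with $j>0$), has absolute values $i,\dots,i+j$, and is not the union of two shorter such stretches. The gaps in a frame form a union of cycles. Two frames have nested or disjoint sets of gaps, and a gap {\it belongs} to the smallest frame containing it. A frame is {\it unoriented} if some breakpoint belongs to it and all genes next to the breakpoints belonging to it have the same sign. The theorem gives
\begin{equation}\label{hp}
d(\pi)=N-\cyc(\pi)+h(\pi),
\end{equation}
where $h(\pi)\ge0$ is the correction for hurdles and fortresses. It vanishes if there is no unoriented frame, and is at most 2 plus the number of minimal unoriented frames.

An unoriented frame contains at least three breakpoints. Indeed one is impossible, and two force a single reversed run with a sign change at each end. It also contains two neighbors whose absolute values differ by more than 1. Otherwise all its interior genes would have sign opposite to its end genes, and its first gap would be a sign change belonging to it.

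\begin{lemma}\label{hurdles}
Suppose that $c$ is bounded away from $0$.
\begin{enumerate}
\item Whp $h(\pi_t^S)=0$ for every set $S$ of at most $\sqrt N$ genes, each of which has both ends on one cycle of $\pi_t$. In particular $D_t=N-\cyc(\pi_t)$ whp.
\item $\max_S h(\pi_t^S)=O_P(N^{3/4})$, the maximum being over all $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\it block} is a set of genes whose numbers are consecutive modulo $N$. A step is {\it local} to a block if both cuts are next to genes of the block. For a block of size $k$, each step is local with conditional probability $O(k^2/N^2)$. Every breakpoint between two genes of a block was created by a local step, and a step creates at most two.

For (2), the minimal unoriented frames of $\pi_t^S$ have disjoint sets of gaps, so $O(N/k)$ of them have more than $k$ genes. Each of the others contains a breakpoint of $\pi_t$, so its least gene begins a block of size $k$ which has had a local step. The expected number of such blocks is $O(k^2)$. Take $k=\lceil N^{1/4}\rceil$.

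For (1), let $w=\lceil\log^2N\rceil$. By first moments, whp no block of size $w$ has had two local steps, at most $w^3$ such blocks have had one, and the block $\{-w,\dots,w\}$ has had none.

Whp $\Gamma_t$ has at least $aN$ isolated edges, for some constant $a>0$. Fix an interval of gaps such that it and its complement each have at least $w/2$ gaps. Reveal one at a time $\lfloor w/4\rfloor$ labels on the smaller side, together with the positions of their partners when they lie in isolated edges. By Lemma \ref{labels}, each trial has conditional probability at least $a/2$ of finding an isolated edge whose gaps are on opposite sides and are not adjacent. Hence whp there is such an edge for every such interval.

Now let $S$ be as in (1). Both gaps next to a gene of $S$ are already breakpoints, so $\pi^S_t$ has no breakpoint at a new position. The isolated edges just found remain cycles in $\pi_t^S$. Thus every frame of $\pi_t^S$ is either short (fewer than $w/2$ gaps) or long (more than $N-w/2$ gaps). A short frame has at most two breakpoints, so it is not unoriented. The long frames are nested, and gaps outside the smallest one join genes of $\{-w,\dots,w\}$, so they are not breakpoints. Hence only the smallest long frame can be unoriented.

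If it is, then all sign changes occur inside short frames. As the end genes of a frame have equal signs, $\pi_t^S$ has at most $w^4$ negative genes, and $\pi_t$ has at most $2\sqrt N$. Given $\pi_{t-1}$, any two reversals with this outcome act on stretches whose symmetric difference has size at most $4\sqrt N$. So this outcome has probability $o(1)$.
\end{proof}

Part (1) shows that the supercritical limit theorems of \cite{BeDu}, established there for $N-\cyc(\pi_t)$, hold for $D_t$.

Fix two gaps $e\ne f$ and perform $k$ random reversals. Consider the variable which is $0$ if $e$ or $f$ is ever cut, and otherwise is $(-1)^j$, where $j$ is the number of reversals which turn exactly one of $e,f$ around. Let $h_k(e,f)$ be its expectation.

\begin{lemma}\label{decor}
For $0\le k\le N$, the averages of $h_k(e,f)$ and of $h_k(e,f)^2$ over all pairs $e\neq f$ are both $O\left(\frac{\log(k+2)}{k+1}\right)$.
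\end{lemma}

\begin{proof}
Reversing an arc of the circle is the same, up to a reflection, as reversing the complementary arc. So we may open the circle at $e$ and follow the position $x\in\{1,\dots,n\}$ of $f$. Cuts at $a<x<b$ move $x$ to $a+b-x$ and change the sign. Thus $h_k=T^k\mathbf 1$ with $T=T_0-T_1$. Here $T_0$ is diagonal, $T_0(x,x)$ is the chance that both cuts fall strictly on one side of $x$, and
\[ T_1(x,y)=\binom N2^{-1}\min(x-1,\,n-x,\,y-1,\,n-y). \]
A kernel of the form $\min(\rho(x),\rho(y))$ with $\rho\ge0$ is positive semidefinite. The row sums of $T_1$ are $q(x)=(x-1)(n-x)/\binom N2\le\frac12$, and $q(x)\le 1-T_0(x,x)$. Hence the spectrum of $T$ lies in $[-\frac12,1]$, and $I-T\ge\mathrm{diag}(q)$ as quadratic forms. On $[-\frac12,1]$ one has $|z|^k\le2/(1+k(1-z))$. Since inversion reverses the order of positive matrices,
\[ \frac1n\left|\langle\mathbf 1,T^k\mathbf 1\rangle\right|\le\frac2n\sum_{x=1}^n\frac1{1+kq(x)}=O\left(\frac1n+\frac{\log(k+2)}{k+1}\right). \]
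The average of $h_k^2$ is $\frac1n\langle\mathbf 1,T^{2k}\mathbf 1\rangle$, so both assertions follow.
\end{proof}

\section{Poisson regime}\label{poisson}

This section shows that the numbers of twists, of splits, and of genes whose flip would split a cycle are asymptotically independent and Poisson. Berestycki and Durrett based their conjecture on the idea that other reversals randomize the orientations within a cycle, and Lemma \ref{decor} allows us to prove this.

Let $\epsilon_s=1-2s/n$, and let $S_k(s)$ be the sum of the $k$th powers of the component sizes of $\Gamma_s$.

\begin{lemma}\label{susc}
For $s\le n/2$ one has $\ee S_2(s)=O(N/\max(\epsilon_s,N^{-1/3}))$. If $(1-c)N^{1/3}\to\infty$, then for $s\le t$ one has $\ee S_3(s)=O(N/\epsilon_s^3)$ and $\ee S_2(s)^2=O(N^2/\epsilon_s^2)$, whp no component of $\Gamma_t$ has two circuits, and
\[ \sum_{s<t}\frac{S_2(s)-N}{N(N-1)}=\kappa(c)+o_P(1). \]
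If $1-c\ge\frac1{3\ell}$, then also $N^{-3}\sum_{s<t}S_2(s)^2=\frac c{2(1-c)}+o_P(1)$.
\end{lemma}

\begin{proof}
Let the edges arrive according to a rate one Poisson clock. For this process Janson and Luczak \cite[Theorem 1.1, Corollary 1.2 and Section 3]{JL} prove the stated bounds on $\ee S_2$ and $\ee S_3$, together with
\[ \ee S_2=N/\epsilon+O(\epsilon^{-4}),\qquad \mathrm{Var}\,S_2=O(N\epsilon^{-5}). \]
Integration gives the two sums in continuous time. Since $S_k$ is increasing and the clock has rung at least $s$ times by time $s$ with probability at least $\frac12$, the moment bounds pass to discrete time. The sums do too, since whp the clock is never off by more than $N^{0.6}$, and such a shift changes them by $o_P(1)$. Finally, the expected number of minimal connected subgraphs with two circuits is $O(N^{-1}\sum_kk^2c^k)=o(1)$.
\end{proof}

The next lemma is a discrete form of the usual time change for counting processes.

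\begin{lemma}\label{embed}
Suppose that step $s+1$ has at most one of three types, and has type $i$ with conditional probability $p_i(s)$ given the past. Assume that $\ee\sum_{s<t}p_i(s)^2\to0$ and $\sum_{s<t}p_i(s)=a_i+o_P(1)$, where $a_i=a_i(n)$ is deterministic. Then the numbers of steps of the three types are within $o(1)$ in total variation of independent Poisson variables with means $a_i$.
\end{lemma}

\begin{proof}
Take three independent rate one Poisson processes, and at step $s+1$ run the $i$th for a further time $p_i(s)$. The new arrivals can be coupled with the type of the step, with error probability $O(\sum_ip_i(s)^2)$. So whp the $i$th count is the value of the $i$th process at time $a_i+o_P(1)$, which whp equals its value at $a_i$.
\end{proof}

Let $\mathcal F_s$ be the history up to time $s$, and let $K=\lceil N^{1/10}\rceil$. For an adapted sequence $X_s$, the variables $X_{s+K}-\ee(X_{s+K}|\mathcal F_s)$ are orthogonal when their indices differ by at least $K$. Hence
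\begin{equation}\label{avg}
\ee\Big|\sum_{s<t}X_s\Big|\le\sum_{s<K}\ee|X_s|+\Big(2K\sum_{s<t}\ee X_s^2\Big)^{1/2}+\sum_{s<t-K}\ee\left|\ee(X_{s+K}|\mathcal F_s)\right|.
\end{equation}

\begin{theorem}\label{signed}
\begin{enumerate}
\item If $(1-c)n^{1/3}\to\infty$, then the numbers of twists and splits are jointly within $o(1)$ of $(Y_1,Y_2)$ in total variation, and $t-D_t$ is within $o(1)$ of $Y_1+2Y_2$.
\item If $t=\lfloor n/2\rfloor$, then the number of splits is asymptotically normal with mean and variance $\frac1{12}\log n$, and
\[ \frac{t-D_t-\frac14\log n}{\sqrt{\frac5{12}\log n}}\Rightarrow\mathcal N(0,1). \]
\end{enumerate}
\end{theorem}

\begin{proof}
The two counts and $t-D_t$ are nonnegative and nondecreasing in $t$. So the case $c\to0$ follows from the case of small fixed $c$, and we may assume that $c$ is bounded away from $0$. By Lemma \ref{hurdles}, whp $t-D_t$ is the number of twists plus twice the number of splits.

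Give a step inside a tree component type 1 if it is a twist and type 2 if it is a split. Give a step inside any other component one of these types by a fair coin; by Lemma \ref{susc}, whp there is no such step. Then
\[ p_1(s),\ p_2(s)=\frac{S_2(s)-N\pm X_s}{2N(N-1)}, \]
where $X_s$ is the sum of $\sigma(e,f)$ over ordered pairs $e\ne f$ in a common tree component. Also $\ee\sum_sp_i(s)^2=O(1/(N\epsilon_t))$. By Lemmas \ref{susc} and \ref{embed}, part (1) follows once we show that $\sum_{s<t}X_s=o_P(N^2)$.

We apply (\ref{avg}). As $|X_s|\le S_2(s)$, its first two terms are $o(N^2)$. A component $C$ of $\Gamma_s$ is cut during the next $K$ steps with probability at most $2K|C|/N$. If it is not cut, each $\sigma(e,f)$ in it is multiplied by the sign defining $h_K(e,f)$. The number of newly connected ordered pairs is $S_2(s+K)-S_2(s)$. By Lemma \ref{labels}, two labels in one component occupy a uniform pair of gaps. Lemma \ref{decor} therefore gives
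\[ \ee\left|\ee(X_{s+K}|\mathcal F_s)\right|\le\tO(K^{-1/2})\,\ee S_2(s)+\frac{4K}N\ee S_3(s)+\ee\left(S_2(s+K)-S_2(s)\right). \]
The sum over $s$ is $\tO(N^2K^{-1/2})+O(KN/\epsilon_t^2)=o(N^2)$, proving (1).

For (2), apply (1) at the last time at which $\epsilon_s\ge N^{-1/3}\log N$. There $\kappa=\frac16\log n+O(\log\log n)$. By the first bound in Lemma \ref{susc}, the expected number of later steps inside components is $O(\log\log n)$. The central limit theorem for Poisson variables completes the proof.
\end{proof}

For the rest of this section assume that $1-c\ge\frac1{3\ell}$, and put $\Delta=\lceil\log^4N\rceil$. By the usual branching process bound, all components of $\Gamma_t$ have at most $\Delta$ vertices except with probability $O(N^{-10})$. This event is negligible in all the expectations below.

Call a gene {\it good} if flipping it splits a cycle. Call a set of genes {\it connected} if the multigraph which it induces on the cycles it meets is connected. The gain $g$ is additive over the connected pieces of a set.

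\begin{lemma}\label{sparse}
Whp the following hold.
\begin{enumerate}
\item A component of $\Gamma_t$ containing both ends of a gene is a tree, and does not contain both ends of another gene.
\item Every connected set $S$ with $v(S)\le N/\Delta^7$ and $g(S)>0$ consists of one good gene.
\end{enumerate}
\end{lemma}

\begin{proof}
Genes correspond to pairs of adjacent labels. Given $\Gamma_t$, any $k\le N/2$ prescribed pairs of labels are all adjacent with probability at most $2^k(N-k)!/N!\le(4/N)^k$. The expected number of circuits is $\tO(1)$, so (1) fails with probability $\tO(1/N)$. With $k=\lceil3v/2\rceil$, the expected number of sets of $v$ components containing both ends of $k$ genes is at most
\[ \binom Nv\binom{\lfloor v^2\Delta^2/2\rfloor}{k}\left(\frac4N\right)^k\le\left(8e\Delta^3\sqrt{v/N}\right)^v. \]
The sum over $2\le v\le N/\Delta^7$ tends to $0$.

Let $S$ be as in (2). Flipping a spanning tree of $S$ first produces $v(S)-1$ merges, and each further flip gains at most one cycle. Hence $|S|\ge2v(S)-1$. If $S$ met $v\ge2$ components, we would have $|S|\ge2v-1\ge3v/2$, which has been excluded. So $S$ lies in one component, and (1) applies.
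\end{proof}

\begin{prop}\label{good}
The numbers of twists, of splits, and of good genes of $\pi_t$ are jointly within $o(1)$ of $(Y_1,Y_2,Y_3)$ in total variation.
\end{prop}

\begin{proof}
For a point $p$ on an oriented cycle, put $\tau(p)=1$ if the cycle leaves $p$ along a black edge, and $\tau(p)=-1$ otherwise. A gene with ends $p,p'$ on one cycle is good exactly when $\tau(p)=\tau(p')$. This property is preserved when the cycle merges with another one.

Now suppose that the gaps $e_0,f_0$ next to a gene lie on different cycles, and that these merge by cuts at $e$ and $f$ respectively. Orient the cycles so that $e$ and $f$ are crossed from left to right. Then $\tau(p)\tau(p')=-\sigma(e,e_0)\sigma(f,f_0)$, where $\sigma(e,e)=1$. The merged cycle follows one old cycle forwards and the other backwards. So the gene becomes good exactly when $\sigma(e,e_0)\sigma(f,f_0)=1$.

Give a step type 3 if it joins two tree components and makes a gene good. By Lemma \ref{sparse}(1), whp the number of such steps equals the number of good genes at time $t$. The expected number of pairs of genes joining the same two components is $\tO(1)$. Thus, up to an error of mean $\tO(N^{-2})$,
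\[ p_3(s)=\frac1{N(N-1)}\sum_{(e_0,f_0)}\ \sum_{e,f}\left(1+\sigma(e,e_0)\sigma(f,f_0)\right). \]
The outer sum is over genes whose gaps $e_0,f_0$ lie in distinct tree components, and $e,f$ range over these components. In particular $p_3(s)=\tO(1/N)$.

The terms $1$ add up to the sum, over these genes, of the product of two component sizes. The expected number of omitted genes is $\tO(1)$. By Lemma \ref{labels}(1), the sum over all genes has conditional mean $S_2(s)^2/N+\tO(1)$ and conditional variance $\tO(N)$ given $\Gamma_s$. The products $\sigma(e,e_0)\sigma(f,f_0)$ with $(e,f)=(e_0,f_0)$ contribute $1$ for each gene. Let $X'_s$ be the sum of the remaining products. Lemma \ref{susc} gives
\[ \sum_{s<t}p_3(s)=\frac c{2(1-c)}+\frac c2+\frac1{N(N-1)}\sum_{s<t}X'_s+o_P(1). \]

We have $|X'_s|=\tO(N)$. In $K$ steps, only $\tO(K)$ old or new terms of $X'$ involve a component which is cut. In any other term, $e_0$ and $f_0$ are always turned around together, so the term is multiplied by the sign defining $h_K(e,f)$. Since $(e,f)\ne(e_0,f_0)$, Lemma \ref{labels}(1) shows that, given $\Gamma_s$ and the adjacency of the labels $e_0,f_0$, the displacement from $e$ to $f$ takes each value with probability $O(1/N)$. Hence $\ee|\ee(X'_{s+K}|\mathcal F_s)|=\tO(NK^{-1/2}+K)$. By (\ref{avg}), $\sum_sX'_s=o_P(N^2)$. Now apply Lemma \ref{embed}, with types 1 and 2 as before.
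\end{proof}

\section{Adding symmetry}\label{symm}

This section estimates the gain from flipping large sets of genes. Subsection \ref{entropy} shows that for this purpose $G$ can be replaced by a uniformly random matching. Subsections \ref{upper} and \ref{lower} give matching bounds in that model. Note that $g(S)$ and $v(S)$ make sense for any three perfect matchings $R,B,G$ of $2N$ points and any $S\subseteq G$.

\subsection{An entropy comparison}\label{entropy}

A {\it move} removes two black edges and rejoins their four points in one of the two other ways. When $B\cup G$ is connected, exactly one of the two ways is a reversal. Let $P_t$ be the law of $B$ after $t$ random reversals, and let $Q_t$ be its law after $t$ uniformly random moves, both started from $R$. We write $\kl$ for relative entropy.

\begin{prop}\label{klprop}
$\kl(P_t\|Q_t)=O\left((1+tN^{-1/3})\log^3N\right)$.
\end{prop}

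\begin{proof}
Relabelings of the points which preserve $G$ act transitively on the states of the reversal chain. By the chain rule, $\kl(P_t\|Q_t)$ is therefore subadditive in $t$. So it suffices to prove the bound $O(\log^3N)$ for $k\le N^{1/3}$ steps.

Let $E$ be the event that the $k$ moves remove $2k$ distinct edges of the initial matching. Then $\pp(E^c)=O(k^2/N)$. Let $Z$ be the unordered set of moves on $E$, and the whole path on $E^c$. The endpoint is a function of $Z$, so it is enough to bound the relative entropy of the two laws of $Z$. Each path of reversals has likelihood ratio $2^k$, so $E^c$ contributes $O(k^3/N)=O(1)$. On $E$ the likelihood ratio is $2^kV(Z)/k!$, where $V(Z)$ counts the orderings of $Z$ in which every move is a reversal.

Work with the reversal chain conditioned on $E$. Given $Z$, the ordering is uniform among the $V(Z)$ possibilities. We bound its entropy one choice at a time, as in \cite{Ra}. Let $W_s$ be the number of moves among those numbered $s,\dots,k$ which would be reversals if performed at step $s$. Then
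\[ \ee(\log V(Z)|E)\le\sum_{s=1}^k\ee(\log W_s|E)\le\sum_{s=1}^k\log\ee(W_s|E). \]
Move $s+j$ is counted in $W_s$ exactly when the relative orientation of its two gaps is unchanged by the $j$ intervening reversals. Before conditioning on $E$, its pair of labels is uniform and independent of those reversals. So it is counted with probability at most $(1+\bar h_j)/(2\pp(E))$, where $\bar h_j$ is the average of $h_j$. With $i=k-s+1$, Lemma \ref{decor} yields
\[ \ee(W_s|E)\le\frac i2\left(1+O\left(\frac{\log^2(i+1)}i+\frac{k^2}N\right)\right). \]
Summing logarithms over $i$ gives $\ee(\log(2^kV(Z)/k!)|E)=O(\log^3N)$.
\end{proof}

\begin{cor}\label{transfer}
Consider a property of triples $(R,B,G)$ which is invariant under relabeling the points. Suppose that for all fixed $R,B$ and uniformly random $G$, it fails with probability at most $\exp(-N^{0.9})$. Then whp it holds for the triple of $\pi_t$.
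\end{cor}

\begin{proof}
Relabelings which preserve $R$ preserve $Q_t$, and they act transitively on the $G$ for which $R\cup G$ is connected. Such $G$ form a fraction $2^{n}n!/(2N-1)!!\ge1/(2N)$ of all matchings. So the failure event $\mathcal E$ has $Q_t(\mathcal E)\le2N\exp(-N^{0.9})$. Now use Proposition \ref{klprop} and the standard inequality
\[ P_t(\mathcal E)\le\frac{\kl(P_t\|Q_t)+\log2}{\log(1/Q_t(\mathcal E))}. \qedhere \]
\end{proof}

\subsection{An upper bound for the gain}\label{upper}

From now until the end of the section, $R$ and $B$ are fixed and $G$ is uniformly random. For a set $U$ of cycles, let $m(U)$ be their total size, and let $M(U)$ be the number of genes with both ends on cycles of $U$. Define
\[ \Psi(\beta)=\max_U\left[\frac{\beta\,m(U)^2}{N\ell}-|U|\right]\ge0. \]

\begin{prop}\label{ub}
For every $\beta>1$ there are $\eta>0$ and $C$ such that for large $N$, except with probability $\exp(-N^{0.9})$, every $S\subseteq G$ satisfies
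\[ g(S)\le\Psi(\beta)-\eta\,v(S)+CN^{1-\eta}. \]
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ with $(1+4\delta)/(1-\delta)\le\beta$, and let $L=\lceil2/\delta\rceil$. The number $\eta<1/20$ will be chosen small in terms of $\delta$. Put $x=N^{1-\eta}$.

Fix a set $\Omega$ of points and condition on $\Omega$ being the set of ends of some $S\subseteq G$. The matching on $\Omega$ is then uniform and independent of the matching elsewhere. Let $U$ be the set of cycles with at least $L$ points of $\Omega$, and let $k$ be the number of points of $\Omega$ on other cycles. Note that $v(S)\le|U|+k$.

Reveal and flip the genes of $S$ one at a time, always exposing the partner of the first unused point. Give weight $\psi(a)=(1-a/L)_+$ to a current cycle with $a$ unused points of $\Omega$. The total weight starts at the original number of cycles minus $|U|+k/L$, and it ends at the new number of cycles. A merge does not increase it, since $\psi(a+a'-2)\le\psi(a)+\psi(a')$ for $a,a'\ge1$. If the two points lie on one cycle, they divide its other unused points into groups of sizes $a,a'$. The weight is unchanged if $a,a'\ge L$. Otherwise we call the step {\it close}, and the weight increases by at most
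\[ \psi(a)+\psi(a')-\psi(a+a'+2)\le1+2/L\le 1+\delta. \]
So if $Z$ is the number of close steps,
\begin{equation}\label{pot}
g(S)\le(1+\delta)Z-|U|-k/L .
\end{equation}
At each step at most $2L$ partners make it close. Hence
\begin{equation}\label{mgf}
\ee x^Z\le\prod_{i\le N}\left(1+\frac{2Lx}{2i-1}\right)=e^{O(x\log N)}.
\end{equation}

For the union bounds we use $\sum_UN^{-\eta|U|}\le(1+N^{-\eta})^N\le e^x$, and similarly $\sum_{i\le k}\binom Ni\le N^{\eta k}e^x$. Write $m=m(U)$. The $j$th factorial moment of $M(U)$ is
\[ \prod_{i<j}\frac{(m-i)(2m-2i-1)}{2N-2i-1}\le\left(\frac{m^2}N\right)^j, \]
so $\ee(1+\delta)^{M(U)}\le e^{\delta m^2/N}$. By Markov's inequality, except with probability $e^{-x}$, all $U$ satisfy
\begin{equation}\label{MU}
M(U)\le M_0(U):=(1+\delta)\frac{m^2}N+\frac2\delta\left(\eta|U|\log N+2x\right).
\end{equation}

Let $M'$ be the number of genes outside $S$ with both ends on cycles of $U$. Then $M(U)\le|S|+M'\le M(U)+k$. Let $\Sigma(U,k)$ be the sum of $x^Z$ over all $S$ with parameters $U,k$ which satisfy $|S|+M'\le M_0(U)+k$. Under (\ref{MU}) every $S$ satisfies this condition. For any $G$, the sum has at most $2^{M_0(U)+k}N^{\eta k}e^x$ terms, since $S$ consists of some of the $M(U)$ inner genes and at most $k$ others. For fixed $\Omega$ the condition is independent of $Z$, so (\ref{mgf}) gives
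\[ \ee\,\Sigma(U,k)\le2^{M_0(U)+k}N^{\eta k}e^{O(x\log N)}. \]
Except with probability $(2N+1)e^{-x}$, no $\Sigma(U,k)$ exceeds this bound by a factor larger than $N^{\eta|U|}e^{2x}$. Taking logarithms, we find that for all $S$
\[ Z\le\frac{1+\delta}{1-\eta}\cdot\frac{m^2}{N\ell}+C_\delta\,\eta\,(|U|+k)+O(x), \]
where $C_\delta$ depends only on $\delta$. Substitute this into (\ref{pot}). For $\eta$ small enough,
\[ g(S)+\eta v(S)\le(1+4\delta)\frac{m^2}{N\ell}-(1-\delta)|U|+O(x)\le\Psi(\beta)+O(x). \qedhere \]
\end{proof}

\subsection{An exchangeable pair and a lower bound}\label{lower}

We show that $M$ random genes can always create about $M/\log_2M$ cycles. The induction requires a slightly more general setting.

A {\it system of order $M$} consists of $2M$ points, each with two {\it ports} of signs $+$ and $-$, and a perfect matching of the $4M$ ports by {\it segments}. Let $G$ be a perfect matching of the points, and let $S\subseteq G$. For a pair in $S$, join each port of one point to the port of opposite sign of the other. At every remaining point join its own two ports. Together with the segments this produces closed curves. Let $\Phi(G)$ be the largest number of curves over all $S$. In the application, the two ports of a point are its gray and black sides.

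Let $\phi(M)$ be the minimum of $\ee\Phi(G)$ over all systems of order $M$, with $G$ uniform. To {\it freeze} $k$ pairs is to condition on their presence in $G$ and to prescribe which of them lie in $S$. Absorbing their joins into the segments leaves a system of order $M-k$ with a uniform matching, and perhaps some closed curves. In particular $\phi$ is nondecreasing.

Let $G^{pq}$ be obtained from $G$ by pairing $p$ with $q$ and pairing their former partners; it equals $G$ if $p=q$ or $\{p,q\}\in G$. For fixed $p$ and uniform $q$ independent of $G$, the pair $(G,G^{pq})$ is exchangeable. Moreover $|\Phi(G^{pq})-\Phi(G)|\le2$, since removing a pair from $S$ loses at most one curve.

\begin{lemma}\label{pack}
$\phi(M)\ge(1-o(1))M/\log_2M$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and put $r=\lceil(\frac12+\delta)\log_2M\rceil$, $L=\lceil(1+3\delta)\log_2M\rceil$ and $J=\lceil\sqrt L\rceil$. We prove that, uniformly over systems of order $M$,
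\begin{equation}\label{rec}
\ee\Phi(G)\ge\phi(M-L-2)+1-o(1).
\end{equation}
Iterating and letting $\delta\to0$ gives the lemma.

Distances between points are measured along the curves for $S=\emptyset$. If one of these curves has at most $L$ points, then freezing the pairs which meet it proves (\ref{rec}). So assume that all have more than $L$ points. The plan is to run a random walk and switch $G$ so that the walk closes up. Because the end of the walk is nearly independent of $G$, the switch will cost nothing on average. The mixing estimate is analogous to those for nonbacktracking walks in \cite{LS,BS}.

{\it The walk.} Let $\chi(y)=\pm1$ be the sign of a port $y$. Let $\Pi y$ be the port reached by following the segment from $y$ and then passing to the other port of the point reached. Then $\Pi$ is a permutation of the ports. Let $G$ act on ports by preserving signs. Choose a uniform positive port $y_0$ and independent $j_1,\dots,j_r$ with $\pp(j_i=j)=2^{-j}$ for $j\ge1$. Set
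\[ x_i=\Pi^{j_i}y_{i-1}\quad(1\le i\le r),\qquad y_i=Gx_i\quad(1\le i<r). \]
Call the walk {\it clean} if all $j_i\le J$, if $(1+\delta)\log_2M\le\sum j_i\le L$, and if $y_0,\dots,y_{r-1}$ are at mutual distances above $2J$. The $r$ runs of a clean walk, from $y_{i-1}$ to $x_i$, have no points in common.

Revealing $G$ along the walk shows that it is clean whp. It also shows that the walk agrees whp with an {\it ideal} walk, in which each $y_i$ is a fresh uniform port with the sign of $x_i$. In the ideal walk $\ee(\chi(x_i)|\chi(y_{i-1}))=\lambda\chi(y_{i-1})$, where $\lambda\in[-1,1]$ is the mean of $\chi(y)\chi(\Pi^{j_1}y)$ for a uniform port $y$. Thus $\ee\chi(x_r)=\lambda^r$ for the ideal walk.

{\it Mixing.} Put $H(x)=\pp(\text{clean},\,x_r=x\,|\,G,y_0)$ and $\bar H(x)=(1+\lambda^r\chi(x))/(4M)$. We claim that
\begin{equation}\label{mix}
\ee\sum_x|H(x)-\bar H(x)|=o(1).
\end{equation}
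Both $\sum\bar H^2$ and $\ee\sum H\bar H$ equal $(1+\lambda^{2r}+o(1))/(4M)$. By the Cauchy--Schwarz inequality it suffices to prove the same upper bound for $\ee\sum H^2$. This is the probability that two walks with the same $G,y_0$ and independent run lengths $(j_i),(j'_i)$ are both clean and have the same end.

Equal sequences contribute at most $M^{-1-\delta}$. For unequal sequences, let $a$ and $b$ be the first and last indices at which they differ. The ends agree exactly when $x_b=x'_b$. This forces $a<b$, because the curves are long.

First consider the event that, in addition, the two walks share a pair of $G$ among their steps $a,\dots,b-1$. Reveal the first walk up to $x_b$, and let $\Omega$ be the set of at most $2r$ points in its pairs. By cleanness, neither $x'_a$ nor $\Pi^{-j'_b}x_b$ lies at a point of $\Omega$. Run the second walk forwards from $x_a'$, and then backwards from $x_b$, each time until it first reaches a pair of the first walk. The two explorations use distinct new pairs, and each must reveal a partner within distance $J$ of $\Omega$. This has probability $O((r^2J/M)^2)=o(1/M)$.

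If no such pair is shared, then any specified outcome of the two walks up to $x_b,x'_b$ has probability at most $1+O(r^2/M)$ times its probability for ideal walks which agree up to $y_{a-1}$ and use independent fresh ports afterwards. For these, let $\alpha,\alpha'$ be the signs of $y_{b-1},y'_{b-1}$. Given the signs and $j_b,j'_b$, the chance that $x_b=x'_b$ is
\[ \frac{\#\{x:\chi(\Pi^{-j_b}x)=\alpha,\ \chi(\Pi^{-j'_b}x)=\alpha'\}}{(2M)^2}=\frac{1+\alpha\alpha'\gamma}{4M}, \]
where $\gamma\in[-1,1]$ depends only on $j_b,j'_b$. Given $a,b$ and the run lengths with indices outside $(a,b)$, the remaining run lengths are unconditioned. So the conditional mean of $\alpha\alpha'$ has absolute value at most
\[ \lambda^{2(b-a-1)}\le\lambda^{2r}+\frac{a+1+r-b}r. \]
Here we used $u^k-u^r\le(r-k)/r$ for $0\le u\le1$ and $k\le r$. The variables $a$ and $r-b$ have geometric tails, so the last term has mean $O(1/r)$. This proves (\ref{mix}).

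{\it Closing the walk.} For each sign $\alpha$, fix a port $w_\alpha$ of sign $\alpha$ and $k_\alpha\in\{1,2\}$ such that $\Pi^{k_\alpha}w_\alpha$ is positive. For $\alpha=+$ this is possible, since if $k_\alpha=1$ fails then $\Pi$ exchanges the signs. For $\alpha=-$ it is possible unless $\Pi$ preserves signs, in which case $H$ and $\bar H$ vanish on negative ports and no choice is needed.

With $\alpha=\chi(x_r)$, let $p,q,u,u'$ be the points of $y_0,x_r,w_\alpha,\Pi^{k_\alpha}w_\alpha$. Call the walk {\it successful} if it is clean and avoids the points of the run from $u$ to $u'$. This holds whp. Put $G^*=(G^{qu})^{pu'}$ if the walk is successful, and $G^*=G$ otherwise.

If $x_r$ had law $\bar H$ independently of $G$ and $y_0$, then $p,q,\alpha,G$ would be independent, with $p$ and $q$ uniform. By exchangeability, applied twice, $(G^{qu})^{pu'}$ would be uniform. Since two switches change $\Phi$ by at most 4, (\ref{mix}) implies that
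\[ \ee\left(\Phi(G^*)-\Phi(G)\right)=o(1). \]
On the other hand, given a successful walk, $G^*$ is uniform among matchings containing the $r-1$ pairs of the walk and the pairs $\{q,u\},\{p,u'\}$. Freeze these pairs as members of $S$. Freeze the pairs at interior points of the $r+1$ runs as nonmembers. This closes a curve and uses at most $L+2$ pairs. So the conditional mean of $\Phi(G^*)$ is at least $1+\phi(M-L-2)$. Given an unsuccessful walk, at most $r$ pairs have been revealed, and the conditional mean is at least $\phi(M-L-2)$. This proves (\ref{rec}).
\end{proof}

\begin{prop}\label{lb}
For every $0<\beta<1$ and large $N$, except with probability $\exp(-N^{0.9})$,
\[ \max_Sg(S)\ge\Psi(\beta)-N^{0.97}. \]
\end{prop}

\begin{proof}
A function of a uniform matching on at most $2N$ points which changes by at most 2 under a switch deviates from its mean by $z$ with probability at most $2e^{-z^2/(8N)}$ \cite[Theorem 2.19]{W}. We use this twice with $z=N^{0.96}$.

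Let $U$ attain $\Psi(\beta)$, and write $m=m(U)$ and $M=M(U)$. We may assume that $m^2/N\ge N^{0.97}$, since otherwise $S=\emptyset$ suffices. As $\ee M\ge m^2/N-1$, we have $M\ge(1-o(1))m^2/N$ with the required probability. Condition on the set of ends of these $M$ genes. The cycles of $U$ define a system of order $M$ on this set, with a uniform matching. By Lemma \ref{pack}, with the required probability $\Phi\ge\beta m^2/(N\ell)$. Finally $\max_Sg(S)\ge\Phi-|U|$.
\end{proof}

\section{The unsigned distance}\label{final}

This section evaluates $\Psi$ and proves the main theorem. Let $\Psi_\Gamma$ be defined like $\Psi$, with the components of $\Gamma_t$ in place of the cycles of $\pi_t$. It is nondecreasing in $t$, and Lemma \ref{labels} gives
\begin{equation}\label{psis}
\Psi(\beta)\le\Psi_\Gamma(\beta)\le\Psi(\beta)+O_P(\sqrt N).
\end{equation}
Let $F_\beta$ be defined as in (\ref{Fdef}), with the squared term multiplied by $\beta$. For $b\neq0$, a change of variables gives
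\begin{equation}\label{scale}
\sup_{y>0}\frac{I_{3/2}(b,y)^2}{I_{5/2}(b,y)}=\frac A{|b|}.
\end{equation}

\begin{lemma}\label{eval}
Fix $\beta>0$.
\begin{enumerate}
\item If $c\le1-a/\ell$ for a fixed $a>\max(1,\beta) A$, then $\Psi_\Gamma(\beta)=O(N^{0.7})$ whp.
\item If $(c-1)\ell\to b$, then $\ell^3\Psi_\Gamma(\beta)/N\to F_\beta(b)$ in probability, and $F_\beta(b)$ is continuous in $\beta$.
\item If $c\to c_0>1$, then $\ell\Psi_\Gamma(\beta)/N\to\beta\theta(c_0)^2$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_k=k^{k-2}c^{k-1}e^{-ck}/k!$. We use the classical facts (see \cite{JLR}) that $\sum_kkp_k=1-\theta(c)$, that $\theta(c)\sim2(c-1)$ as $c\downarrow1$, and that for $k\le\ell^5$ the expected number of components of size $k$ is $Np_k+\tO(1)$. By Azuma's inequality, whp all these numbers are within $N^{2/3}$ of $Np_k$.

An optimal set in $\Psi_\Gamma$ consists of the largest components. The objective is convex in the number of components taken of a given size, so one may take all components of size at least some $k$. Put
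\[ \mu_k=\theta(c)+\sum_{j\ge k}jp_j,\qquad\rho_k=\sum_{j\ge k}p_j. \]
At most $N/\ell^5$ components have size above $\ell^5$, so whp
\begin{equation}\label{sup}
\Psi_\Gamma(\beta)=N\sup_k\left[\beta\mu_k^2/\ell-\rho_k\right]+O(N/\ell^5).
\end{equation}
If $1-c\ge\frac1{3\ell}$, there are whp no such components, the corresponding tails of the sums are negligible, and the error improves to $O(N^{0.7})$.

In case (3), the bracket in (\ref{sup}) is eventually negative for each fixed $k$, while $\mu_k\to\theta(c)$ and $\rho_k\to0$ uniformly as $k\to\infty$. This proves (3).

In case (2), Stirling's formula gives
\[ p_k=\frac{1+O(1/k)}{c\sqrt{2\pi}}\,k^{-5/2}e^{-k(c-1-\log c)},\qquad c-1-\log c=\frac{b^2+o(1)}{2\ell^2}. \]
Write $k=y\ell^2$. For each $y_0>0$, uniformly in $y\ge y_0$,
\[ \ell\mu_k=2b_++I_{3/2}(b,y)+o(1),\qquad\ell^3\rho_k=I_{5/2}(b,y)+o(1). \]
For $y\le1$, we have $\mu_k^2=O(1/k)$, and $\rho_k$ has order $k^{-3/2}$. So $\mu_k^2/(\ell\rho_k)=O(\sqrt y)$, and the bracket is negative for small $y$. The same holds for its limit, which proves (2).

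For (1), monotonicity allows us to assume that $(c-1)\ell\to-a$. By (\ref{scale}), $\mu_k^2/(\ell\rho_k)\le A/a+o(1)$ for $y$ in compact subsets of $(0,\infty)$. We have just seen that this ratio is small for small $y$. It is also small for large $y$, since the Cauchy--Schwarz inequality gives
\[ \frac{\mu_k^2}{\ell\rho_k}\le\frac1\ell\sum_{j\ge k}j^2p_j=I_{1/2}(a,y)+o(1). \]
So every bracket in (\ref{sup}) is negative. As $A>\frac13$, the improved error term applies.
\end{proof}

\begin{theorem}\label{unsigned}
Let $t=cn/2$, and let $Y_1,Y_2,Y_3$ be independent Poisson variables with the means (\ref{means}).
\begin{enumerate}
\item If $c\le1-a/\log_2n$ for a fixed $a>A$, then the total variation distance between $t-D^u_t$ and $Y_1+2Y_2+Y_3$ tends to $0$.
\item If $(c-1)\log_2n\to b\in\mathbb R$, then
\[ \frac{(\log_2n)^3}n\,(D_t-D^u_t)\to F(b) \]
in probability. One has $F(b)>0$ if and only if $b>-A$, and $F(0)=\frac{16}{3\pi^2}$.
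\item If $c\to c_0>1$, then
\[ \frac{\log_2n}n\,(D_t-D^u_t)\to\theta(c_0)^2 \]
in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $t-D^u_t$ is nonnegative and nondecreasing in $t$, we may again assume that $c$ is bounded away from $0$. By Corollary \ref{transfer}, the conclusions of Propositions \ref{ub} and \ref{lb} hold whp for $\pi_t$. Forbidding the flip of gene $0$ changes the maximal gain by at most 1.

For (1), choose $1<\beta<a/A$. By Proposition \ref{ub}, (\ref{psis}) and Lemma \ref{eval}, whp every $S$ with $g(S)>0$ has $v(S)=O(N^{1-\eta})$, which is less than $N/\Delta^7$. Lemma \ref{sparse} then shows that the only connected sets with positive gain are single good genes, and that these lie on different cycles. So $\max_Sg(S)$ is the number of good genes, and it is attained by flipping all of them. There are $O_P(\log n)$ good genes, so by Lemma \ref{hurdles}(1) this choice of signs has $h=0$. It follows from (\ref{minS}) and (\ref{hp}) that whp
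\[ t-D^u_t=\#\text{twists}+2\,\#\text{splits}+\#\text{good genes}. \]
Proposition \ref{good} completes the proof of (1).

For (2) and (3), equations (\ref{minS}), (\ref{hp}) and Lemma \ref{hurdles} give
\[ D_t-D^u_t=\max_Sg(S)+O_P(N^{3/4}). \]
Hence for any fixed $0<\beta'<1<\beta$, Propositions \ref{ub} and \ref{lb} and (\ref{psis}) show that whp
\[ \Psi_\Gamma(\beta')-N/\ell^4\le D_t-D^u_t\le\Psi_\Gamma(\beta)+N/\ell^4. \]
Apply Lemma \ref{eval} and let $\beta,\beta'\to1$.

It remains to check the statements about $F$. For $b<0$, (\ref{scale}) shows that $F(b)>0$ exactly when $|b|<A$. For $b>0$, letting $y\to\infty$ gives $F(b)\ge4b^2$. For $b=0$ one maximizes $\frac2{\pi y}-\frac2{3\sqrt{2\pi}}y^{-3/2}$. The maximum is at $y=\pi/8$ and equals $\frac{16}{3\pi^2}$.
\end{proof}

\end{document}
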